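# Genuine hidden nonlocality without entanglement: the exact range of dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A locally distinguishable set of orthogonal states has hidden nonlocality if some orthogonality-preserving local measurement makes it locally indistinguishable for every outcome. Li and Zheng [New J. Phys. **24**, 043036 (2022)] found locally irredundant product sets with this property and asked which state spaces admit genuine hidden nonlocality. We answer this question for product states and any number of parties. Both of their types exist in every system except $2\otimes n$, $3\otimes3$ and $2\otimes2\otimes2$, where activation is impossible. Their strong form exists in exactly the same systems, apart from those made of qubits only. Nonlocality across every bipartition can be activated if and only if all local dimensions are at least three and one is at least four. Moreover, the sets can always be chosen so that no party can lower its dimension by any quantum channel without destroying orthogonality.

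## I. Introduction

Bell nonlocality requires entanglement, and some entangled states reveal it only after local filtering [1]. Local state discrimination gives a different form of nonlocality, which needs no entanglement. Bennett et al. [2] found orthogonal product states that cannot be distinguished by local operations and classical communication (LOCC). Halder et al. [3] later found *strongly nonlocal* product sets, from which no state can be eliminated by orthogonality-preserving measurements in any bipartition. Such sets are now known for any number of parties [4,5].

Bandyopadhyay and Halder [6] showed, using entangled states, that this nonlocality can also be hidden in a locally distinguishable set. Li and Zheng [7] gave product examples of two types. Type I retains all states, and they obtained it in $d\otimes d$ for odd $d\ge11$. Type II loses some states, and they obtained it in $m\otimes n$ for $m,n\ge7$. They also gave multipartite extensions and an example in $11\otimes11$ with locally irreducible outcomes.

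Ghosh et al. [8] activated local irreducibility in $3\otimes6$ and $2\otimes2\otimes4$, and strong nonlocality in $3\otimes3\otimes6$ and $6\otimes6\otimes6$. Bera et al. [9] studied activation in $(2m+1)\otimes2\otimes(2m+1)$. Zuo, Lu and Fei [10] activated indistinguishability across all bipartitions in tripartite families, for instance in odd dimensions at least 11. They also review results of Zhang et al., who obtained type I for even $d_1\ge8$, $d_2\ge10$ and type II in $d\otimes2d$. On the negative side, a complete product basis cannot be activated by local projective measurements [11].

These works treat particular families. Here we find necessary and sufficient conditions on the local dimensions $d_1\le\dots\le d_N$.

| Activated property | Exact condition | Smallest systems |
|---|---|---|
| Indistinguishability (type I or II) | not $2\otimes n$, $3\otimes3$, $2\otimes2\otimes2$ | $3\otimes4$, $2\otimes2\otimes3$, $2^{\otimes4}$ |
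| Irreducibility (type I) | as above, and $d_N\ge3$ | $3\otimes4$, $2^{\otimes(N-1)}\otimes3$ for $N\ge3$ |
| Strong nonlocality (type I or II) | $d_1\ge3$ and $d_N\ge4$ | $3^{\otimes(N-1)}\otimes4$ |

The constructions of Refs. [7,8] cut a local space into orthogonal blocks, each large enough to carry a nonlocal set. Our main tool is a nonprojective measurement that merges two levels, and so costs only one dimension.

Section II fixes the definitions. Sections III and IV construct sets of type I and type II. Section V proves the converse statements and states the classification, and Sec. VI concludes. The longer verifications are in the Appendix.

## II. Preliminary

We write $d_1\otimes\dots\otimes d_N$ for $\bigotimes_k\mathbb C^{d_k}$, where $N\ge2$ and $2\le d_1\le\dots\le d_N$. An *OPS* is a set of mutually orthogonal, fully product pure states, not necessarily normalized. LOCC protocols have finitely many rounds.

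An *orthogonality-preserving local measurement* (OPLM) is made by one party, or by several at once, with arbitrary Kraus operators $K$. For every outcome, the surviving states must be orthogonal. We call $K^\dagger K$ an *effect*.

A set is *locally irreducible* if no OPLM eliminates a state. If every orthogonality-preserving effect is a scalar on the span of that party's vectors, the set is both irreducible and indistinguishable [3,12]. A set is *locally redundant* if it stays orthogonal when some subsystem is discarded. As in Ref. [7], the subsystem may be a whole party or a factor in any factorization of a local space.

Let $\mathcal S$ be locally distinguishable and irredundant, and let every outcome of some OPLM leave a locally indistinguishable set. Following Ref. [7], the *genuine hidden nonlocality* of $\mathcal S$ is

- of **type I** if no outcome removes a state, and of **strong form** if moreover every outcome set is locally irreducible;
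- of **type II** if some outcome removes a state.

We use a stronger condition than irredundancy. Party $k$ *can compress* $\mathcal S$ if some channel on its system, with output dimension less than $d_k$, keeps the states orthogonal. If no party can, $\mathcal S$ is **incompressible**. Channels never make nonorthogonal states orthogonal [7, Lemma 1], so an incompressible set is irredundant. It also spans every local space.

Two states of an OPS form a *$k$-pair* if their factors are nonorthogonal at every party other than $k$. Put

$$V_k(\mathcal S)=\{E:\ \langle x|E|y\rangle=\langle y|E|x\rangle=0\text{ for the $k$th factors $x,y$ of every $k$-pair}\}.$$

A Kraus operator $K$ of party $k$ preserves orthogonality exactly when $K^\dagger K\in V_k$. A channel with Kraus operators $A_i$ does so exactly when all $A_i^\dagger A_j\in V_k$. A *$k$-clique* consists of $d_k$ states, any two of which form a $k$-pair. If there is one, party $k$ cannot compress, because it must output $d_k$ orthogonal states.

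We abbreviate $|i\rangle\pm|j\rangle$ to $|i\pm j\rangle$. For a set $X$ of levels, or its span, $F(X)$ is the Fourier basis. It contains the uniform superposition, and each member overlaps every level of $X$. For a box $X\times X'$ we take the product of the Fourier bases.

## III. Genuine hidden nonlocality of type I

We will use the following known facts.

**Theorem 1** ([13])**.** *Every OPS in $2\otimes n$ is locally distinguishable, and so is every bipartite OPS with at most four states. An unextendible product basis is locally indistinguishable.*

**Example 1.** In $3\otimes4$ take

$$|0\rangle|0-1\rangle,\quad|0-1\rangle|2\rangle,\quad|1-2\rangle|0\rangle,\quad|2\rangle|1-2\rangle,\quad|0+1+2\rangle|3\rangle .$$

The second party can test for $|3\rangle$, so the set is distinguishable by Theorem 1. Let $\Pi=\mathbb I-|3\rangle\langle3|$ and $|b\rangle=|0+1+2\rangle/\sqrt3$. Both Kraus operators $(\Pi\pm|b\rangle\langle3|)/\sqrt2$ produce the Tiles unextendible product basis [13].

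The first party cannot be discarded, since the first and fourth states form a 1-pair. Cyclically consecutive states form 2-pairs. Orthogonal qubit states have opposite Bloch vectors, so this odd cycle cannot be realized on a qubit. The set is therefore irredundant and of type I, and its cardinality is the least possible for two parties.

This set can be compressed by measuring and forgetting the outcome. All the constructions below exclude that possibility.

### A. Merging two levels

Call party $N$ Bob and put $d=d_N\ge3$. Denote his levels $|0\rangle,|1\rangle,|2\rangle,|3\rangle$ by $u,v,s,t$. Define

$$M=\mathrm{span}\{u,v\},\qquad W=M^\perp,\qquad Z=\mathrm{span}\{|3\rangle,\dots,|d-1\rangle\},$$

$$p_\pm=\sqrt2\,u\pm(v+s),\qquad q_\pm=\sqrt2\,v\pm(u+t).$$

Here $t$, $Z$ and $q_\pm$ are used only when $d\ge4$. The activating measurement is

$$K_\sigma=\tfrac1{\sqrt2}\big(\mathbb I-|v\rangle\langle v|+\sigma|u\rangle\langle v|\big),\qquad\sigma=\pm1.\tag{1}$$

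Its effects $\frac12[\mathbb I+\sigma(|u\rangle\langle v|+|v\rangle\langle u|)]$ sum to $\mathbb I$. Each $K_\sigma$ maps $M$ onto $\mathbb Cu$ and is a scalar on $W$. Also

$$\tilde p_\pm:=\sqrt2K_\sigma p_\pm=(\sqrt2\pm\sigma)u\pm s,\qquad \tilde q_\pm:=\sqrt2K_\sigma q_\pm=(\sqrt2\sigma\pm1)u\pm t.\tag{2}$$

Thus the relations $p_+\perp p_-$ and $q_+\perp q_-$ survive the measurement, and no coefficient in Eq. (2) vanishes.

**Lemma 1.** *Fix an orthonormal basis $\{w_j\}$ of $W$. Suppose that every $E\in V_N(\mathcal S)$ satisfies*

$$\langle m|E|w_j\rangle=0\ \ (m\in M),\qquad\langle w_i|E|w_j\rangle=0\ \ (i\ne j),\qquad\langle p_+|E|p_-\rangle=0 .$$

*Then Bob cannot compress $\mathcal S$.*

*Proof.* Suppose that a channel with Kraus operators $A_i:\mathbb C^d\to\mathbb C^{d-1}$ preserves orthogonality. The subspace $\sum_iA_iM$ and the $d-2$ subspaces $\mathrm{span}_i\{A_iw_j\}$ are nonzero and mutually orthogonal, so each is a line. Hence $A_iu=\alpha_ie$ and $A_iv=\beta_ie$, for a unit vector $e$ orthogonal to all $A_js$.

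Trace preservation makes the vectors $\alpha,\beta$ orthonormal. So $x=\sqrt2\alpha+\beta$ and $y=\sqrt2\alpha-\beta$ are linearly independent. The last condition, with $E=A_i^\dagger A_j$, reads

$$\bar x_iy_j=\langle A_is|A_js\rangle .$$

The right side is a Hermitian matrix, so $\bar x_iy_j=\bar y_ix_j$. Choosing $i$ with $x_i\ne0$ gives $y\propto x$, a contradiction. ∎

For a product state $\psi$, let $\psi_k$ be its $k$th factor and let the *reduced vector* $\psi^k$ be the product of the others. Call $\psi,\chi$ *adjacent* when $\langle\psi^k|\chi^k\rangle\ne0$. A family of at least two states is *$k$-connected* if this graph is connected.

A state $\varphi$ of a product basis is *removable* if, for every $k$, the basis contains a $k$-connected family whose reduced vectors have $\varphi^k$ in their span and none of whose $k$th factors is parallel to $\varphi_k$. Part (i) of the next lemma is the usual eigenvector argument for complete product bases (cf. Ref. [14]).

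**Lemma 2.** *Let $\mathcal T$ be a complete orthogonal product basis that is $k$-connected for every $k$. Then (i) $\mathcal T$ is locally irreducible and indistinguishable in every bipartition, and (ii) so is $\mathcal T\setminus\{\varphi\}$ for any removable $\varphi$.*

*Proof.* Each side of a bipartition omits some party $k$. It therefore suffices to show that an orthogonality-preserving Hermitian operator $E$ on all parties except $k$ is a scalar.

(i) The operator $\mathbb I_k\otimes E$ is diagonal in $\mathcal T$, so each $\psi^k$ is an eigenvector of $E$. Adjacent states have equal eigenvalues. Hence $E$ is a scalar.

(ii) For $\psi\ne\varphi$ we have $(\mathbb I_k\otimes E)\psi=\lambda\psi+c\varphi$ for some $\lambda,c$, that is,

$$\psi_k\otimes(E-\lambda)\psi^k=c\,\varphi_k\otimes\varphi^k .$$

If $\psi_k$ is not parallel to $\varphi_k$, then $c=0$. So the reduced vectors of the given family are eigenvectors, with a common eigenvalue by connectedness. Then $\varphi^k$ is an eigenvector as well. Thus $E$ preserves the orthogonality of all of $\mathcal T$, and (i) applies. ∎

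### B. All dimensions at least three

**Example 2.** In $3\otimes4$ take the nine states

$$|0\rangle p_\pm,\qquad|2\rangle q_\pm,\qquad|1\rangle u,\qquad|1\pm2\rangle s,\qquad|0\pm1\rangle t .$$

Measurement (1) turns them into a deformed domino basis [2].

We treat this example together with all systems with $N\in\{2,3\}$, $d_1\ge3$ and $d\ge4$. Let $\Gamma$ be the grid of computational labels, or *cells*, of the parties other than Bob. In each coordinate let $J$ be the levels $\ge1$ and $D$ the levels $\ge2$.

| | $N=2$ | $N=3$ |
|---|---|---|
| $P$ | $\{0\}$ | $\{(0,0)\}\cup(J\times\{1\})$ |
| $Q$ | $\{d_1-1\}$ | $(\{0,1\}\times D)\cup(D\times\{0\})$ |
| $C$ | $\{1,\dots,d_1-2\}$ | $\{(0,1),(1,0)\}\cup(D\times D)$ |
| $X$-boxes | $J$ | $X_1=\{0\}\times J,\quad X_2=J\times(\{0\}\cup D)$ |
| $Y$-boxes | $\{0,\dots,d_1-2\}$ | $Y_1=\{0,1\}\times\{0,1\},\quad Y_2=D\times J$ |
| $x^*\in C$ | $1$ | $(1,0)$ |

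The sets $P,Q,C$ partition $\Gamma$. The $X$-boxes partition $\Gamma\setminus P$, and the $Y$-boxes partition $\Gamma\setminus Q$. Let $\mathcal S$ consist of

$$\begin{aligned}
&|x\rangle p_\pm&&x\in P,\\
&|x\rangle q_\pm,\ \ |x\rangle|j\rangle&&x\in Q,\ 4\le j<d,\\
&|x\rangle u&&x\in C,\\
&f\otimes s&&f\in F(X),\ X\text{ an $X$-box},\\
&f\otimes z&&f\in F(Y),\ Y\text{ a $Y$-box},\ z\in F(Z).
\end{aligned}\tag{3}$$

We call $|x^*\rangle u$ the *marked state*.

States from different lines of Eq. (3) either occupy disjoint cells or have Bob's vectors in disjoint summands of $M\oplus\mathbb Cs\oplus Z$. With Eq. (2), this shows that $\mathcal S$ and $K_\sigma\mathcal S$ are orthogonal. The number of states is

$$2|P|+(d-2)|Q|+|C|+(|\Gamma|-|P|)+(d-3)(|\Gamma|-|Q|)=(d-1)|\Gamma| .$$

**Local distinguishability.** For later use, we allow each cell of $C$ to carry either one arbitrary nonzero vector of $M$, or both $u$ and $v$. Bob begins with the positive Kraus operators given by

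$$R_1^2=\tfrac23|u\rangle\langle u|+\tfrac13|v\rangle\langle v|+|s\rangle\langle s|,\qquad R_2^2=\tfrac13|u\rangle\langle u|+\tfrac23|v\rangle\langle v|+\Pi_Z ,$$

where $\Pi_Z$ projects onto $Z$. We have $\langle p_+|R_1^2|p_-\rangle=\frac43-\frac13-1=0$ and $\langle q_+|R_1^2|q_-\rangle=\frac23-\frac23=0$. The same holds for $R_2^2=\mathbb I-R_1^2$, and $u,v$ stay orthogonal too.

After outcome 1, the states with Bob's vector in $Z$ have vanished and $R_1q_\pm\in M$. Party 1 asks whether its level is 0. If $N=3$, party 2 then asks whether its level is 0 (after "yes") or 1 (after "no"). This locates the state in $P$ or in one $X$-box without disturbing it.

- In $P$, the parties measure the cell and Bob separates $R_1p_\pm$.
- In an $X$-box, Bob separates $s$ from $M$. For $s$, the others measure in the Fourier basis of the box. For $M$, they measure the cell, which leaves Bob at most two orthogonal candidates.

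After outcome 2, the states $f\otimes s$ have vanished and $R_2p_\pm\in M$. If $N=2$, party 1 asks whether its level is $d_1-1$. If $N=3$, party 1 asks whether its level is in $D$, and party 2 asks whether its level is 0 (after "yes") or in $D$ (after "no"). This locates the state in $Q$ or in one $Y$-box.

- In $Q$, the parties measure the cell and Bob separates $R_2q_\pm$ and the levels $|j\rangle$.
- In a $Y$-box, Bob separates $Z$ from $M$. For $Z$, everyone measures in the Fourier basis. For $M$, they finish as before.

**Incompressibility.** The marked state is not needed here. For $N=2$, the states $F(J)\otimes s$ and $|0\rangle p_+$ form a 1-clique. For $N=3$, take $|0,0\rangle p_+$. It forms a 1-clique with the $X_2$-states whose second factor is uniform, and a 2-clique with the $X_1$-states.

Every cell of $P$ lies in a $Y$-box, every cell of $Q$ lies in an $X$-box, and some $X$-box meets a $Y$-box. So there are $N$-pairs with Bob's factors

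$$(p_\pm,z),\quad(q_\pm,s),\quad(s,z),\quad(z,z'),\quad(p_+,p_-)$$

for all $z\in F(Z)$ and all $z'\in F(Z)\setminus\{z\}$. Both $\mathrm{span}\{p_\pm,s\}$ and $\mathrm{span}\{q_\pm\}+Z$ contain $M$. Hence Lemma 1 applies with the basis $\{s\}\cup F(Z)$.

**Activation.** No state is annihilated by $K_\sigma$. By the count above, $K_\sigma\mathcal S$ is a complete product basis once Bob's space is restricted to $v^\perp$. The Appendix shows that it is $k$-connected for all $k$ and that its marked state is removable. By Lemma 2 it is strongly nonlocal.

To add parties, call an OPS *admissible* if it contains two *ports* $a\otimes u$, $a'\otimes u$ and a third, marked, state $a^*\otimes u$ such that:

- **(A1)** For any nonzero $c\in M$, replacing the marked state by $a^*\otimes c$ and adding $a\otimes v$ and $a'\otimes v$ gives a locally distinguishable OPS.
- **(A2)** The set without its marked state is incompressible.
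- **(A3)** Each $K_\sigma$ annihilates no state and yields a complete orthogonal product basis, with Bob restricted to $v^\perp$, that is $k$-connected for all $k$.
- **(A4)** The marked state is removable from both of these bases.

For $N=3$ the set (3) is admissible, with ports at the cells $(0,1)$ and $(2,2)$. The following lemma is proved in the Appendix.

**Lemma 3.** *If a system with all dimensions at least three contains an admissible set, then so does the system obtained by adding a party of any dimension $m\ge3$.*

Induction on $N$ now gives the following.

**Theorem 2.** *If $d_1\ge3$ and $d_N\ge4$, there is an incompressible OPS with genuine hidden nonlocality of type I whose outcome sets are strongly nonlocal.*

### C. Systems that may contain qubits

The next two examples adapt the cyclic pattern of Refs. [2,15].

**Example 3.** Let $N\ge3$ and $d\ge3$, and number the parties cyclically. Bob's *default* vector is $v$, and that of every other party is $|0\rangle$. In block $G_k$, the parties other than $k,k+1$ hold their default vectors, and parties $k,k+1$ hold

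$$\begin{aligned}
G_k\ (k\le N-2):&\quad f\otimes|i\rangle,&&f\in F(\mathbb C^{d_k}),\ 1\le i<d_{k+1},\\
G_{N-1}:&\quad f\otimes w,&&f\in F(\mathbb C^{d_{N-1}}),\\
G_N:&\quad p_\pm\otimes|i\rangle,&&1\le i<d_1 .
\end{aligned}$$

Here $w$ runs over the computational basis of $W$ when $f$ is uniform, and over $F(W)$ otherwise. The set consists of all blocks and the marked state $|0\cdots0\rangle\otimes c$. We take $c=u$, but the arguments hold for any $c\in M\setminus\mathbb Cv$.

Two different blocks can be named $G_k,G_l$ with $l\ne k+1$, and they are then orthogonal at party $k+1$. The marked state is orthogonal to $G_k$ at the same party. So the set is orthogonal, and it remains so under $K_\sigma$.

**Local distinguishability.** Bob measures with the effects

$$\tfrac12|u\rangle\langle u|+|v\rangle\langle v|\qquad\text{and}\qquad\tfrac12|u\rangle\langle u|+\Pi_W ,$$

using their square roots as Kraus operators. Both preserve $p_+\perp p_-$.

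The first outcome removes $G_{N-1}$. Parties $N-1,\dots,1$ then measure in turn in the computational basis, until one obtains a nonzero result. When party $k$ measures, $G_k$ is already excluded. So a result $i\ne0$ identifies $G_{k-1}$ and the index $i$, and party $k-1$ finishes. If all results are zero, the state is the marked one.

The second outcome removes $G_1,\dots,G_{N-2}$. Party 1 measures in the computational basis. A nonzero result identifies $G_N$, and Bob finishes. Otherwise Bob separates $M$, which gives the marked state, from $W$, which gives $G_{N-1}$. In the latter case party $N-1$ finds $f$ and Bob then finds $w$.

**Incompressibility.** For $k<N$, block $G_k$ contains a $k$-clique with factors $F(\mathbb C^{d_k})$. For $k=N-1$, choose $w=s$ for the uniform $f$ and the uniform $w$ for the others. Block $G_{k-1}$ contains $k$-pairs with factors $(|i\rangle,|i'\rangle)$ for distinct $i,i'\ge1$.

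For Bob, $G_N$ gives the pair $(p_+,p_-)$, and $G_{N-1}$ gives all pairs within each of the two bases of $W$.

Next, for any $k$, take a state of $G_{k-1}$ whose factor at party $k-1$ is uniform (or $p_+$). Take also the state of $G_{k-2}$ whose factor at party $k-2$ is uniform (or $p_+$) and whose factor at party $k-1$ is $|1\rangle$ (or $s$). They form a $k$-pair. This gives all pairs $(|i\rangle,|0\rangle)$ for $k<N$, and $(w,v)$ for every computational level $w$ of $W$.

Finally, the marked state and $G_{N-1}$ give the pairs $(w,c)$. Since $v$ and $c$ span $M$, Lemma 1 applies to Bob. The cliques deal with the other parties.

**Activation.** By Eq. (2), the pairs found among the blocks remain $k$-pairs after $K_\sigma$. An orthogonality-preserving effect of a party $k<N$ is thus diagonal in both the computational and the Fourier basis, so it is a scalar. In the same way, an effect $E$ of Bob has the form $\alpha|u\rangle\langle u|+\beta\Pi_W$ on $v^\perp$. Then $0=\langle\tilde p_+|E|\tilde p_-\rangle=\alpha-\beta$. Both outcome sets are therefore irreducible and indistinguishable, with or without the marked state. ∎

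**Example 4.** Consider $N\ge4$ qubits, and number the first $n=N-1$ cyclically. Block $G_k$ consists of the two states with $|0\pm1\rangle$ at qubit $k$, $|1\rangle$ at qubit $k+1$ and $|0\rangle$ on the rest of the ring. Bob holds $|0+1\rangle$ in all of them, except that he holds $|0-1\rangle$ in the minus state of $G_1$. Add the states $|0\cdots0\rangle|0\rangle$ and $|0\cdots0\rangle|1\rangle$.

The two added states form the only $N$-pair. The plus states of $G_{k-1}$ and $G_{k-2}$ form a $k$-pair with factors $|1\rangle,|0\rangle$. Hence the set is incompressible.

To distinguish the states, party 1 measures in the computational basis.

- Result 1 leaves $G_1$ and $G_n$, and party 2 tells which.
- Result 0 excludes $G_n$. Parties $n,\dots,2$ then measure in turn, as in Example 3. They identify a block or the added pair.

Bob resolves $G_1$ and the added pair, while party $k$ resolves any other $G_k$.

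To activate, Bob uses $\mathrm{diag}(\cos\theta,\sin\theta)$ and $\mathrm{diag}(\sin\theta,\cos\theta)$, with $0\le\theta<\pi/4$. These preserve orthogonality, and for $\theta>0$ they remove no state. They turn $|0\pm1\rangle$ into vectors $x,y$ with $\langle x|y\rangle=\pm\cos2\theta\ne0$.

Suppose that some protocol then distinguishes the $2n$ block states. While Bob's two vectors are nonorthogonal, each ring qubit has $k$-pairs in both the computational and the Fourier basis, so its effects are scalars. Any measurement by Bob has an outcome that keeps his vectors nonorthogonal, because its effects sum to $\mathbb I$. Following such outcomes, we reach the end of the protocol with all $2n$ states still possible, a contradiction. ∎

**Theorem 3.** *Every system with $N\ge3$ other than $2\otimes2\otimes2$ contains an incompressible OPS with genuine hidden nonlocality of type I. If $d_N\ge3$, it can be taken of strong form.*

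## IV. Genuine hidden nonlocality of type II

**Example 5.** In Example 2, replace $|1\rangle u$ by $|1\rangle(u+v)$. Since

$$K_+(u+v)=\sqrt2\,u,\qquad K_-(u+v)=0,$$

one outcome leaves nine states and the other leaves eight.

Make the same replacement in the marked state of any set from Theorem 2 or Example 3. Our proofs of distinguishability and incompressibility already cover the new set. Outcome $+$ gives the same states as before, and outcome $-$ deletes only the marked state.

For Theorem 2 the marked state is removable, so the smaller set is still strongly nonlocal by Lemma 2(ii). In Example 3 the marked state played no part in the proof of irreducibility. For qubit systems, take $\theta=0$ in Example 4, so that each outcome deletes one of the two added states. This proves the following.

**Theorem 4.** *Every system covered by Theorem 2 or 3 contains an incompressible OPS with genuine hidden nonlocality of type II. If $d_1\ge3$ and $d_N\ge4$, its outcome sets can be taken strongly nonlocal.*

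## V. Systems without hidden nonlocality

The converse rests on the fact that a nontrivial measurement can always be continued until a dimension is lost.

**Lemma 4.** *Let $\mathcal S$ be an OPS, and let $K$ be a Kraus operator of party $k$ whose effect $E$ lies in $V_k(\mathcal S)$ and is not a scalar. Then party $k$ has an OPLM on $K\mathcal S$ such that, for every outcome, its vectors span at most $d_k-1$ dimensions.*

*Proof.* If $E$ is singular, no further measurement is needed. Otherwise let $0<\lambda<\mu$ be its extreme eigenvalues and put

$$E_1=\frac{\mu(E-\lambda\mathbb I)}{\mu-\lambda},\qquad E_2=\frac{\lambda(\mu\mathbb I-E)}{\mu-\lambda}.$$

These operators are positive semidefinite and singular, lie in $V_k(\mathcal S)$, and sum to $E$. So the operators $E_i^{1/2}K^{-1}$ form a measurement on the range of $K$. Its outcome sets $E_i^{1/2}\mathcal S$ are orthogonal and have the required spans. ∎

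**Theorem 5.** *Let $N\ge2$ and $2\le d_1\le\dots\le d_N$.*

*(a) An OPS with genuine hidden nonlocality exists if and only if the system is not $2\otimes n$, $3\otimes3$ or $2\otimes2\otimes2$. In that case both types exist.*

*(b) The strong form of type I exists if and only if the condition in (a) holds and $d_N\ge3$.*

*(c) An OPS with genuine hidden nonlocality whose outcome sets are indistinguishable in every bipartition exists if and only if $d_1\ge3$ and $d_N\ge4$. In that case both types exist with strongly nonlocal outcome sets.*

*In every positive case the set can be taken incompressible, and one two-outcome measurement by a single party activates it.*

*Proof.* Theorems 2–4 give the existence statements.

For necessity, let an OPLM activate $\mathcal S$. Restrict each local space to the span of that party's vectors. If all effects were scalars, every outcome set would be a locally isometric copy of $\mathcal S$, hence distinguishable. So some party $k$ has a Kraus operator $K$ with a nonscalar effect $E$.

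Fix a joint outcome that involves $K$ and can occur. Let $\mathcal S_0$ be the set obtained by applying only the other parties' Kraus operators. Summing over the outcomes of party $k$ shows that $\mathcal S_0$ is orthogonal. Hence Lemma 4 applies to the outcome set $K\mathcal S_0$.

(a) Theorem 1 excludes $2\otimes n$. In $3\otimes3$, Lemma 4 reduces the outcome set to OPSs in $2\otimes3$. In $2\otimes2\otimes2$ it reduces it to OPSs of two qubits. All of these are distinguishable by Theorem 1, a contradiction.

(b) Suppose that all parties are qubits and that the activation is of type I. By irredundancy $\mathcal S$ has a $k$-pair, whose $k$th factors we call $|0\rangle,|1\rangle$. Summing over the other parties' outcomes gives $E\in V_k(\mathcal S)$, so $E$ is diagonal in this basis. It is invertible because both states survive. Then $E_1,E_2$ in Lemma 4 are multiples of the two basis projectors. Each eliminates one state of the pair, so the outcome set is reducible.

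(c) If $d_1=2$, Theorem 1 applies to the cut between party 1 and the rest. If $d_N\le3$, Lemma 4 reduces party $k$ to at most a qubit, and Theorem 1 applies to the cut between party $k$ and the rest. ∎

## VI. Conclusions and Discussions

We have determined all systems in which product states have genuine hidden nonlocality of type I, of type II and of strong form, and all systems in which they hide strong nonlocality. Replacing irredundancy by incompressibility changes none of these answers.

Nonprojective measurements are essential in the smallest systems. A nontrivial projective measurement in dimension at most five has a projector of rank at most two. By Theorem 1, projective activation of a bipartite OPS therefore needs at least $3\otimes6$, the system of Ref. [8], whereas general measurements reach $3\otimes4$.

Several questions remain. We have not minimized the cardinality of incompressible sets. The exclusion of qubit systems in Theorem 5(b) concerns one round of measurements, as in the definition of Ref. [7], and we do not know whether it persists for adaptive rounds. The classification for entangled states is also not addressed here.

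## APPENDIX

**Connectedness of the bases obtained from Eq. (3).** By Eq. (2), each $\tilde p_\pm$ overlaps $u$, $s$ and both $\tilde q_\pm$. Each $\tilde q_\pm$ overlaps $u$ and every $z\in F(Z)$. Each level $|j\rangle$ with $j\ge4$ overlaps every $z\in F(Z)$.

*Omitting Bob.* The reduced vectors are all the cells $|x\rangle$ and the Fourier vectors of the boxes. Each Fourier vector overlaps every cell of its box, and the boxes cover $\Gamma$. For $N=2$ the two boxes meet. For $N=3$, consecutive boxes in the list $X_1,Y_1,X_2,Y_2$ meet. So the graph is connected.

*Omitting party 1 when $N=2$.* The overlaps listed above already connect all of Bob's vectors.

*Omitting party 2 when $N=3$.* Every row $i$ contains a cell of $P$ and a cell of $Q$, and the four vectors $|i\rangle\tilde p_\pm,|i\rangle\tilde q_\pm$ are connected. Each box state is adjacent to this group for every row that its box meets. The $X_2$-states join all rows in $J$, and the $Y_1$-states join rows 0 and 1.

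*Omitting party 1 when $N=3$.* Column 0 supplies the connected group $|0\rangle\tilde p_\pm,|0\rangle\tilde q_\pm$, to which all $X_2$-states and $Y_1$-states are adjacent. The uniform $X_2$-state is adjacent to the uniform $X_1$-state, and all $X_1$-states are adjacent to $|1\rangle\tilde p_\pm$. The uniform $Y_1$-state is adjacent to the uniform $Y_2$-state, and all $Y_2$-states are adjacent to $|i\rangle\tilde q_\pm$ for $i\in D$.

In the last two cases, only reduced vectors $|i\rangle u$ and $|i\rangle|j\rangle$ remain. They join the same component, because every row and every column meets both $P\cup Q$ and a $Y$-box. ∎

**Removability of the marked state.** For $k<N$, the line through $x^*$ in direction $k$ contains a cell of $P$ and a cell of $Q$. For $N=3$ these are $(0,0),(2,0)$ when $k=1$, and $(1,1),(1,2)$ when $k=2$. The four states with Bob's vectors $\tilde p_\pm,\tilde q_\pm$ on these cells are $k$-connected. Their $k$th factors are orthogonal to that of the marked state. Their reduced span contains its reduced vector, since $u\in\mathrm{span}\{\tilde p_\pm\}$.

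For $k=N$, the $X$-box containing $x^*$ also contains a cell $x\in Q$. The states of this box together with $|x\rangle\tilde q_+$ are $N$-connected, and their reduced span contains $|x^*\rangle$. Neither $s$ nor $\tilde q_+$ is parallel to $u$. ∎

**Proof of Lemma 3.** Let $\mathcal S$ be admissible. Its ports are orthogonal, so $a_k\perp a'_k$ for some party $k$ other than Bob.

*Choice of two unitaries.* We claim that party $k$ has unitaries $U,U'$, arbitrarily close to $\mathbb I$, with $Ua_k=a_k$ and $U'a'_k=a'_k$, such that all $k$th factors $x,y$ occurring in $\mathcal S$ satisfy

$$\langle Ux|U'y\rangle\ne0\quad\text{unless } x\parallel a_k\text{ and }y\parallel a'_k.\tag{4}$$

For each nonexceptional pair $(x,y)$, this inner product is a real-analytic function on the connected manifold $\mathrm U(d_k-1)\times \mathrm U(d_k-1)$. It is not identically zero:

- If $x\nparallel a_k$ and $y\nparallel a'_k$, choose a unit vector $e\perp a_k,a'_k$, which exists since $d_k\ge3$. Rotate onto $e$ the component of $x$ orthogonal to $a_k$ and the component of $y$ orthogonal to $a'_k$.
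- If $x\parallel a_k$ and $y\nparallel a'_k$, rotate the latter component onto $a_k$. The remaining case is symmetric.

The finitely many zero sets are thus closed and nowhere dense, which proves the claim.

*Construction.* Put $U_0=U$, $U_1=\mathbb I$, and $U_j=U'$ for $2\le j<m$. Start from the *layers* $|j\rangle\otimes U_j\mathcal S$, where $|j\rangle$ belongs to the new party. Define

$$b_0=a,\qquad b_j=a'\ \ (j\text{ odd}),\qquad b_j=U'a\ \ (j\ge2\text{ even}).$$

Then $b_j\otimes u$ is a port of both $U_j\mathcal S$ and $U_{j+1}\mathcal S$, and $b_j\perp b_{j+1}$. For $0\le j\le m-2$, replace its copies in layers $j$ and $j+1$ by the *link*

$$(|j\rangle+|j+1\rangle)\otimes b_j\otimes u,\qquad(|j\rangle-|j+1\rangle)\otimes b_j\otimes v .$$

Layers $0$ and $m-1$ each retain one port, and these are the new ports. The new marked state is $|1\rangle\otimes a^*\otimes u$.

*(A1).* Modify the new set as in (A1), and let the new party measure in the computational basis. For outcome $j$, distinct surviving states become distinct members of the image under $U_j$ of one of the sets in (A1) for $\mathcal S$. They are therefore orthogonal and distinguishable for every $j$. Hence the modified set is orthogonal and distinguishable.

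*(A2).* Take the unmarked states of layer 1 and the first state of each of its two links. These are the unmarked states of $\mathcal S$, tensored with the pairwise nonorthogonal vectors $|1\rangle$, $|0+1\rangle$, $|1+2\rangle$. Every pair of an old party is retained, so no old party can compress. For a state $\psi\in\mathcal S$ that is neither a port nor marked, the states $|j\rangle\otimes U_j\psi$ form a clique for the new party, because $U,U'$ are close to $\mathbb I$.

*(A3).* Put $\mathcal T=K_\sigma\mathcal S$. Up to scalars, $K_\sigma$ turns each link into $(|j\rangle\pm|j+1\rangle)\otimes b_j\otimes u$. These two states span the same space as the two that were replaced, so the outcome set is a complete orthogonal basis.

Let $l$ be an old party. Copy any $l$-connected family of $\mathcal T$ into layer $j$, replacing each linked port by both states of its link. All old adjacencies survive, so the copy is $l$-connected. Its reduced span contains that of the copy before replacement. Apply this to $\mathcal T$ itself. Consecutive copies share a link, so the new basis is $l$-connected.

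When the new party is omitted, the reduced vectors are those of $U\mathcal T\cup\mathcal T\cup U'\mathcal T$. By Eq. (4), $U\psi$ overlaps $U'\psi$ for every $\psi\in\mathcal T$. If $\langle\psi^k|\chi^k\rangle\ne0$, then $U\psi$ overlaps $U'\chi$ or $U\chi$ overlaps $U'\psi$, since the two ordered pairs of factors cannot both be exceptional. As $\mathcal T$ is $k$-connected, $U\mathcal T\cup U'\mathcal T$ is connected. It spans the reduced space, so every other state is adjacent to it.

*(A4).* For an old party, copy the family given by (A4) into layer 1 as above. For the new party, use all states that meet layer 0 or layer 2. Their reduced vectors form the connected spanning family $U\mathcal T\cup U'\mathcal T$, and none of their new factors is parallel to $|1\rangle$. ∎
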